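# A short proof of Fernós's theorem on relative property (T) and linear groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fernós proved that a finitely generated group has a real representation with non-amenable Zariski closure if and only if it acts on an abelian group of finite nonzero rank with relative property (T). We give a short, complete proof from textbook facts. Two observations drive it. Having no invariant measure on projective space is an open condition on representations. Also, the product of the simple ideals of a semisimple Lie algebra, taken in its symmetric algebra, is an irreducible module preserved by all automorphisms and defined over the ground field.

## 1. Introduction

A pair $(L,A)$, consisting of a discrete group and a subgroup, has *relative property (T)* if every unitary representation of $L$ with almost invariant vectors has a nonzero $A$-invariant vector. The $\mathbb Q$-*rank* of an abelian group $A$ is $\dim_{\mathbb Q}(A\otimes\mathbb Q)$. The *real Zariski closure* of a subgroup of $\mathrm{GL}_n(\mathbb R)$ is $G(\mathbb R)=G\cap \mathrm{GL}_n(\mathbb R)$, where $G$ is its Zariski closure in $\mathrm{GL}_n(\mathbb C)$. Amenability of $G(\mathbb R)$ refers to its Lie group topology.

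**Theorem** (Fernós [Fe]). *For a finitely generated group $\Gamma$, the following are equivalent.*

1. *There is a homomorphism $\varphi:\Gamma\to \mathrm{SL}_n(\mathbb R)$ whose image has non-amenable real Zariski closure.*
2. *$\Gamma$ acts by automorphisms on an abelian group $A$ of nonzero finite $\mathbb Q$-rank so that $(\Gamma\ltimes A,A)$ has relative property (T).*

*Moreover, in (2) one can take $A=\mathbb Z[S^{-1}]^N$ for a finite set $S$ of primes, with $\Gamma$ acting through $\mathrm{SL}_N(\mathbb Z[S^{-1}])$.*

### Previous work

Burger [Bu] treated non-amenable subgroups of $\mathrm{SL}_2(\mathbb Z)$. Valette [Va] treated arithmetic lattices in absolutely simple Lie groups, up to finite index. The only proof of the full theorem that I know is Fernós's.

Later work bears on individual steps. Ioana [Io] and Cornulier–Tessera [CT] characterize relative property (T) for a given semidirect product with an abelian group, but these criteria do not construct the module $A$. Larsen–Lubotzky [LL, §4] specialize linear groups to global fields while preserving a simple Zariski closure over an algebraically closed field. That alone does not preserve non-compactness at an archimedean place, which is needed here. Bouljihad [Bo] extends the consequences of the theorem for rigid actions, and quotes the theorem itself from [Fe].

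### What is new

The contribution is the proof, which removes four parts of the original argument. Section numbers refer to the arXiv version of [Fe].

* **Specialization.** In [Fe, §6], the passage from $\mathbb R$ to $\mathbb Q$ uses a trace criterion for amenability, uniform index bounds in disconnected reductive groups, a theorem of Bass, and induction on transcendence degree. Here it uses one small perturbation and compactness of the space of probability measures.
* **The representation.** In [Fe, §§4, 7], one passes to a finite-index subgroup, selects a simple factor, applies Weil restriction to it, analyses the invariant subspaces of a tensor representation, and induces back to $\Gamma$. Here one canonical construction (Lemma 2) gives a representation of $\Gamma$ itself that is absolutely irreducible on every finite-index subgroup. The same lemma supplies the input for the perturbation.
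* **Relative property (T).** We prove it directly for the discrete pair. The permanence results for extensions and lattices used in [Fe, §5] are not needed.
* **The converse.** Mapping $A$ to $A\otimes\mathbb R$ replaces the analysis of the structure of $A$ in [Fe, §8].

Several ideas are borrowed. The overall plan, to find a rational representation and invert the primes at which it is unbounded, is Fernós's. So is the use of the regular representation in the converse. Lemma 1 is Furstenberg's lemma [Fu]. Lemma 2 is an intrinsic variant of Benoist's tensor product of Galois conjugates, used in [Va] and [Fe]. Section 4 follows the spectral method of Kazhdan, Margulis and Burger [Bu], in the form using invariant means developed in [Sh] and [CT]. All of these steps are proved below.

### Standard facts used

* Compact groups and virtually solvable groups are amenable, and amenability is preserved by extensions. An amenable locally compact group preserves a probability measure whenever it acts continuously on a nonempty compact Hausdorff space, and its regular representation has almost invariant vectors [BHV, Appendix G].
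* A complex algebraic group has finitely many components. A real or complex semisimple Lie algebra has nondegenerate Killing form, trivial centre and only inner derivations, and it is the direct sum of its simple ideals.
* An external tensor product of irreducible finite-dimensional complex representations is irreducible. An irreducible subgroup of $\mathrm{GL}_d(\mathbb C)$ spans $M_d(\mathbb C)$ (Burnside).
* We use Pontryagin duality, the self-duality of $\mathbb R$ and $\mathbb Q_p$, and the spectral theorem for unitary representations of abelian groups [BHV, Appendix D].

## 2. Full representations

Throughout, $\Gamma$ is finitely generated. Call a representation $\rho:\Gamma\to\mathrm{GL}_d(F)$ over a field $F$, with $d\ge1$, **full** if

* $\det\rho(\gamma)=\pm1$ for all $\gamma\in\Gamma$, and
* $\rho(\Lambda)$ spans $M_d(F)$ for every finite-index subgroup $\Lambda\le\Gamma$.

Fullness is preserved by extending the field, and by passing to the contragredient $\rho^*(\gamma)=\rho(\gamma^{-1})^{\mathsf T}$. We call $\rho$ *unbounded over* $\mathbb R$ or $\mathbb Q_p$ if the set of all matrix entries of $\rho(\Gamma)$ is unbounded in that field. This set is the same for $\rho$ and $\rho^*$.

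**Lemma 1** (Furstenberg). *Let $k$ be $\mathbb R$ or $\mathbb Q_p$. A full unbounded representation $\rho:\Gamma\to\mathrm{GL}_d(k)$ preserves no Borel probability measure on $\mathbb P(k^d)$.*

*Proof.* Suppose $\mu$ is invariant. Let $U$ be a subspace of least dimension with $\mu(\mathbb PU)>0$. Distinct translates of $\mathbb PU$ have the same positive mass and null intersections, so there are only finitely many. Hence a finite-index subgroup preserves $U$, and fullness gives $U=k^d$. Thus every proper projective subspace is null.

Choose $g_j\in\rho(\Gamma)$ whose entries $c_j$ of largest absolute value satisfy $|c_j|\to\infty$. Along a subsequence, $g_j/c_j$ converges to a matrix $u\ne0$, and $\det u=\lim \pm c_j^{-d}=0$. Outside the null set $\mathbb P(\ker u)$ we have $g_j[x]\to[ux]$. By dominated convergence, $\mu=(g_j)_*\mu$ converges weakly to $u_*\mu$. So $\mu$ is carried by the proper subspace $\mathbb P(\operatorname{im}u)$, a contradiction. ∎

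**Lemma 2.** *Let $F$ be $\mathbb Q$ or $\mathbb R$. Suppose that the image of $\varphi:\Gamma\to\mathrm{GL}_n(F)$ has non-amenable real Zariski closure. Then $\Gamma$ has a full representation over $F$ that is unbounded over $\mathbb R$.*

*Proof.* We use descent in its simplest form: a subspace of $\mathbb C^m$ stable under $\operatorname{Aut}(\mathbb C/F)$ has a basis in $F^m$. Indeed, its reduced row echelon basis is unique, so it is fixed by $\operatorname{Aut}(\mathbb C/F)$, whose fixed field is $F$.

Let $G\le\mathrm{GL}_n(\mathbb C)$ be the Zariski closure of $\varphi(\Gamma)$, let $\mathfrak h$ be its Lie algebra, and let $\mathfrak r$ be the solvable radical of $\mathfrak h$. The ideal of polynomials vanishing on $\varphi(\Gamma)$ is stable under $\operatorname{Aut}(\mathbb C/F)$, hence so are $\mathfrak h$ and $\mathfrak r$. The semisimple Lie algebra $\mathfrak g=\mathfrak h/\mathfrak r$ therefore has the $F$-form
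$$\mathfrak g_F=(\mathfrak h\cap M_n(F))/(\mathfrak r\cap M_n(F)).$$
The group $G$ acts on $\mathfrak g$ by conjugation, and $\Gamma$ preserves $\mathfrak g_F$.

*Step 1: $\Gamma$ is unbounded on $\mathfrak g$.* Otherwise $\Gamma$ preserves a Euclidean inner product on $\mathfrak g_{\mathbb R}=\mathfrak g_F\otimes_F\mathbb R$. This is a polynomial condition, so $G(\mathbb R)$ preserves it too. The homomorphism $G(\mathbb R)\to\operatorname{Aut}(\mathfrak g_{\mathbb R})$ is a submersion, since all derivations of $\mathfrak g_{\mathbb R}$ are inner. Its image is thus an open, hence closed, subgroup. It consists of isometries, so it is compact.

The kernel lies in $\ker(G\to\operatorname{Aut}\mathfrak g)$. This algebraic group has Lie algebra $\mathfrak r$, so it is virtually solvable. Hence $G(\mathbb R)$ is amenable, contrary to the hypothesis.

*Step 2: the representation.* By Step 1, $\mathfrak g\ne0$. Let $\mathfrak g_1,\dots,\mathfrak g_\ell$ be its simple ideals, and put
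$$W=\operatorname{span}\{x_1x_2\cdots x_\ell: x_i\in\mathfrak g_i\}\subset\operatorname{Sym}^\ell(\mathfrak g).$$
Since $\mathfrak g=\bigoplus\mathfrak g_i$, we have $W\cong\mathfrak g_1\otimes\cdots\otimes\mathfrak g_\ell$. Both $G$ and $\operatorname{Aut}(\mathbb C/F)$ permute the $\mathfrak g_i$, so both preserve $W$. By descent, $W$ has a basis in $\operatorname{Sym}^\ell(\mathfrak g_F)$. In this basis $\Gamma$ acts by a representation $\rho:\Gamma\to\mathrm{GL}_d(F)$.

*Step 3: $\rho$ is full and unbounded.* Let $\Lambda\le\Gamma$ have finite index. The Zariski closure of $\varphi(\Lambda)$ has finite index in $G$, so every $\Lambda$-invariant subspace of $W$ is $\mathfrak h$-invariant. But $\mathfrak h$ acts on $W$ through $\bigoplus\mathfrak g_i$, by the external tensor product of the adjoint representations, which is irreducible. By Burnside's theorem, $\rho(\Lambda)$ spans $M_d(\mathbb C)$, and hence spans $M_d(F)$ over $F$.

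Let $\Gamma_0$ be the finite-index subgroup preserving each $\mathfrak g_i$. An element $\gamma\in\Gamma_0$ acts on $W$ as $\gamma_1\otimes\cdots\otimes\gamma_\ell$, with $\gamma_i\in\operatorname{Aut}(\mathfrak g_i)$. Each $\gamma_i$ preserves the Killing form, so $\det\gamma_i=\pm1$. Consequently $\det\rho(\Gamma)$ is a finite subgroup of $\mathbb R^\times$, so it lies in $\{\pm1\}$. Thus $\rho$ is full.

Finally, fix Hermitian inner products on the $\mathfrak g_i$ and give $W$ their tensor product. The operator norms satisfy $\|\gamma_i\|\ge1$, because $|\det\gamma_i|=1$. Hence
$$\|\rho(\gamma)\|=\prod_i\|\gamma_i\|\ge\max_i\|\gamma_i\|\qquad(\gamma\in\Gamma_0).$$
The right side is unbounded, by Step 1 and because $\Gamma_0$ has finite index. ∎

## 3. From the reals to the rationals

**Lemma 3.** *Every representation $\rho:\Gamma\to\mathrm{GL}_d(\mathbb R)$ is a pointwise limit of representations $\rho_j:\Gamma\to\mathrm{GL}_d(K_j)$, where the $K_j\subset\mathbb R$ are number fields.*

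*Proof.* Fix a finite symmetric generating set of $\Gamma$. The entries of its image generate a field $\mathbb Q(t)(\theta)\subset\mathbb R$. Here $t=(t_1,\dots,t_s)$ is a transcendence basis, possibly empty, and $\theta$ has monic minimal polynomial $f(t,y)\in\mathbb Q(t)[y]$.

Choose a common denominator $0\ne q\in\mathbb Q[t]$ so that $R=\mathbb Q[t,1/q]$ contains the coefficients of $f$, and $R[\theta]$ contains the entries of the generators. Then $\rho(\Gamma)\subset\mathrm{GL}_d(R[\theta])$. Since $f$ is monic, $R[\theta]\cong R[y]/(f)$.

Take $a_j\in\mathbb Q^s$ converging to $t$ in $\mathbb R^s$, with $q(a_j)\ne0$. As $\theta$ is a simple real root of $f(t,\cdot)$, the implicit function theorem gives, for large $j$, real roots $\theta_j$ of $f(a_j,\cdot)$ with $\theta_j\to\theta$. The ring homomorphisms
$$R[\theta]\to K_j=\mathbb Q(\theta_j),\qquad t\mapsto a_j,\quad\theta\mapsto\theta_j,$$
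converge pointwise to the inclusion $R[\theta]\subset\mathbb R$. Apply them to the entries of $\rho$. ∎

**Proposition 4.** *If $\Gamma$ satisfies (1), then it has a full representation over $\mathbb Q$ that is unbounded over $\mathbb R$.*

*Proof.* Lemma 2 with $F=\mathbb R$, followed by Lemma 1, gives $\rho:\Gamma\to\mathrm{GL}_d(\mathbb R)$ with no invariant probability measure on $\mathbb P(\mathbb R^d)$. Take $\rho_j\to\rho$ as in Lemma 3. For each $\gamma$, the maps $\rho_j(\gamma)$ converge to $\rho(\gamma)$ uniformly on the compact space $\mathbb P(\mathbb R^d)$. If every $\rho_j$ preserved a probability measure, a weak limit point of these measures would be $\rho$-invariant. So some $\rho_j$ preserves none. Fix this $j$.

Regard $V=K_j^d$ as a finite-dimensional representation of $\Gamma$ over $\mathbb Q$. Let $H$ be the real Zariski closure of the image of $\Gamma$ in $\mathrm{GL}(V\otimes_{\mathbb Q}\mathbb R)$. The map
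$$V\otimes_{\mathbb Q}\mathbb R\to\mathbb R^d,\qquad v\otimes c\mapsto cv,$$
is surjective and equivariant for $\rho_j$. Its kernel is $\Gamma$-invariant, hence $H$-invariant. So $H$ acts continuously on $\mathbb P(\mathbb R^d)$, extending the action of $\Gamma$ through $\rho_j$. This action has no invariant probability measure, so $H$ is non-amenable. Now apply Lemma 2 to $V$, with $F=\mathbb Q$. ∎

## 4. Proof that (1) implies (2)

Let $\rho:\Gamma\to\mathrm{GL}_d(\mathbb Q)$ be given by Proposition 4.

**The group $A$.** Let $S$ be the set of primes $p$ such that $\rho$ is unbounded over $\mathbb Q_p$, and put $\mathcal O=\mathbb Z[S^{-1}]$. As $\Gamma$ is finitely generated, only finitely many primes occur in the denominators of $\rho(\Gamma)$. Those outside $S$ occur with bounded exponent. So $S$ is finite, and $b\rho(\Gamma)\subset M_d(\mathcal O)$ for some integer $b\ge1$.

The $\mathcal O$-module $A$ generated by $\rho(\Gamma)\mathcal O^d$ is $\Gamma$-invariant and lies between $\mathcal O^d$ and $b^{-1}\mathcal O^d$. Since $\mathcal O$ is a principal ideal domain, $A$ is free of rank $d$. After a rational change of basis, which affects neither fullness nor unboundedness, we have $A=\mathcal O^d$ and $\rho(\Gamma)\subset\mathrm{GL}_d(\mathcal O)$.

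**Its dual.** We recall the standard description of $\widehat A$. Write $\mathbb Q_\infty=\mathbb R$ and
$$X=\prod_{v\in S\cup\{\infty\}}\mathbb Q_v^d,\qquad D=[-\tfrac12,\tfrac12)^d\times\prod_{p\in S}\mathbb Z_p^d\subset X.$$
The group $X$ is self-dual under the pairing
$$e(x,y)=\exp 2\pi i\Big(-x_\infty\cdot y_\infty+\sum_{p\in S}\{x_p\cdot y_p\}_p\Big),$$
where $\{\cdot\}_p$ is the $p$-adic fractional part.

Embed $A$ diagonally in $X$. By partial fractions, $A$ is a lattice with fundamental domain $D$, and $e(A,A)=1$. If $x\in D$ annihilates $A$, then pairing with $\mathbb Z^d$ gives $x_\infty=0$, and pairing with all $p^{-r}\mathbb Z^d$ then gives $x_p=0$. So $A$ is its own annihilator, and $\widehat A=X/A$. The dual action of $\Gamma$ is induced by the action of $\rho^*$ on each factor of $X$.

**An invariant mean.** By a *mean* we understand a finitely additive probability measure on the Borel sets. Suppose that $(\Gamma\ltimes A,A)$ does not have relative property (T). Then there is a unitary representation $\pi$ with no nonzero $A$-invariant vector, and there are unit vectors $\xi_j$ with $\|\pi(g)\xi_j-\xi_j\|\to0$ for all $g\in\Gamma\ltimes A$.

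Let $E$ be the projection-valued measure on $\widehat A$ with $\pi(a)=\int\chi(a)\,dE(\chi)$ for $a\in A$. It satisfies $E(\{0\})=0$ and $E(\gamma B)=\pi(\gamma)E(B)\pi(\gamma)^{-1}$. Put $\mu_j(B)=\langle E(B)\xi_j,\xi_j\rangle$. For $\gamma\in\Gamma$, $a\in A$ and $\varepsilon>0$, we have
$$|\mu_j(\gamma B)-\mu_j(B)|\le2\|\pi(\gamma)\xi_j-\xi_j\|,$$
$$\mu_j\{\chi:|\chi(a)-1|\ge\varepsilon\}\le\varepsilon^{-2}\|\pi(a)\xi_j-\xi_j\|^2 .$$
Let $m(B)$ be the limit of $\mu_j(B)$ along a fixed nonprincipal ultrafilter. Then $m$ is a mean on $\widehat A$ with $m(\{0\})=0$. It is $\Gamma$-invariant by the first inequality. By the second, it gives mass $1$ to every Borel neighbourhood of $0$, since each contains a finite intersection of sets $\{\chi:|\chi(a)-1|<\varepsilon\}$.

**The contradiction.** Let $\sigma:\widehat A\to D$ be the Borel section of $X\to\widehat A$. For each $\gamma$, we have $\sigma(\gamma\chi)=\gamma\sigma(\chi)$ on the image of $D\cap\gamma^{-1}D$. That image is a neighbourhood of $0$, so it has mass $1$. Hence $\sigma_*m$ is a $\Gamma$-invariant mean on $X\setminus\{0\}$.

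The finitely many invariant sets $\{x:x_v\ne0\}$, for $v\in S\cup\{\infty\}$, cover $X\setminus\{0\}$. So one of them has positive mass. Restrict $\sigma_*m$ to it, normalize, and push forward by $x\mapsto[x_v]$. This gives a $\rho^*$-invariant mean on the compact space $\mathbb P(\mathbb Q_v^d)$.

Integrating continuous functions against this mean gives, by the Riesz representation theorem, a $\rho^*$-invariant probability measure. But $\rho^*$ is full and unbounded over $\mathbb Q_v$, so this contradicts Lemma 1. Thus $(\Gamma\ltimes A,A)$ has relative property (T), and $A$ has $\mathbb Q$-rank $d\geq 1$.

**Determinant one.** For the last assertion of the theorem, use $\rho\oplus\rho:\Gamma\to\mathrm{SL}_{2d}(\mathcal O)$. The same argument applies with $A^2$, $X^2$ and $D^2$ in place of $A$, $X$ and $D$. Each factor $\mathbb Q_v^d$ simply occurs twice. ∎

## 5. Proof that (2) implies (1)

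The action on $A$ induces a representation $\alpha$ on $A\otimes_{\mathbb Z}\mathbb R\cong\mathbb R^n$, where $1\le n<\infty$. Put
$$\varphi=\alpha\oplus(\det\alpha)^{-1}:\Gamma\to\mathrm{SL}_{n+1}(\mathbb R).$$
The map $\iota:A\to\mathbb R^{n+1}$, $a\mapsto(a\otimes1,0)$, is a nonzero equivariant homomorphism.

Suppose that the real Zariski closure $H$ of $\varphi(\Gamma)$ is amenable. Then $L=H\ltimes\mathbb R^{n+1}$ is amenable, so its regular representation $\lambda$ has almost invariant vectors. So does the pullback of $\lambda$ along $(\varphi,\iota):\Gamma\ltimes A\to L$. Relative property (T) gives a nonzero square-integrable function $f$ on $L$ that is fixed by $\iota(A)$.

Choose $0\ne w\in\iota(A)$. Its multiples $jw$ leave every compact subset of $L$. Matrix coefficients of $\lambda$ vanish at infinity, because compactly supported functions are dense. Therefore
$$\|f\|^2=\langle\lambda(jw)f,f\rangle\longrightarrow0,$$
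a contradiction. So $H$ is non-amenable, and the theorem is proved. ∎
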